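# Random graphs in the monadic theory of order: the exact size threshold and the exact consistency strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lifsches and Shelah asserted that no short chain, and in a certain forcing extension no chain at all, monadically interprets a random graph. We show that this is false as stated: $(\omega,<)$ interprets a random graph of size $2^{\aleph_0}$. We then prove non-interpretability for all smaller random graphs, and for random tournaments and models of arithmetic of every size. The proof works in ZFC for every chain that embeds neither $\omega_2$ nor its reverse. It works for all chains if $L$ has no weakly compact cardinal. The bound $2^{\aleph_0}$, the cardinal $\omega_2$ and the large cardinal are all optimal.

## 1. Introduction

A *chain* is a linear order. A *scheme* is a triple $U(X,W)$, $E(X,Y,W)$, $R(X,Y,W)$ of monadic second-order formulas in the language of order. Here $X,Y$ are $d$-tuples of set variables and $W$ is a tuple of set parameters. The scheme *interprets* $(G,R)$ in a chain if, for some value of $W$, the formula $E$ defines an equivalence relation $\sim$ on $U$, the relation $R$ is $\sim$-invariant, and the quotient is isomorphic to $(G,R)$. Members of $U$ are called *representatives*. Other signatures are treated in the same way.

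A graph is *$K$-random* if, for any disjoint sets $A,B$ of fewer than $K$ vertices each, some vertex is adjacent to all of $A$ and none of $B$. It is *random* if it is $K$-random for all finite $K$. These are the definitions of [LS99].

### Previous results

A chain is *short* if it embeds neither $\omega_1$ nor its reverse. Let WS be the weak set theory asserting the existence of an empty set, singletons and binary unions. Peano arithmetic interprets WS.

* Gurevich and Shelah [GS89] proved that short chains do not interpret WS. Lifsches and Shelah [LS97] extended this to all chains in a class forcing extension.
* Gurevich, Magidor and Shelah [GMS83] proved that, relative to a weakly compact cardinal, the monadic theory of $\omega_2$ can interpret the full second-order theory of $\omega_2$.
* The main theorem of [LS99] (Theorem 2.9 in the arXiv version) asserts that for every scheme there is a computable $K$ such that the scheme interprets no $K$-random graph. This is asserted for short chains in ZFC, and for all chains in the model of [LS97].
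* Later work concerns the countable random graph and more special interpretations. It is not automatic [De04, KNRS07], hence not $\omega$-automatic [KRB08], and it is not finite-word ordinal-automatic [Ka14].

### New results

**Theorem A.** The chain $(\omega,<)$ interprets, without parameters, a random graph with $2^{\aleph_0}$ vertices. Every infinite chain interprets this graph with one parameter.

Thus the main theorem of [LS99] is false without a restriction on size. In §8 of that paper, and in Step 3 of §6, a vertex is chosen to separate some representatives from their shuffles along a sequence of cuts. The sequence is then assumed to be suitable for that vertex, although the vertex depends on the sequence. This step is used for graphs of every size, so we rely on no result of [LS99].

Call a binary relation $R$ on $G$ *$K$-shattering* if, whenever $P\subseteq F\subseteq G$ and $|F|\le K$, some $v\in G$ satisfies $P=\{x\in F:R(v,x)\}$. Call a subset of $G$ *homogeneous* if $R$ has the same truth value on all its ordered pairs of distinct elements. Call a chain *tame* if the square principle $\square(\lambda)$, recalled in §4, holds for every regular $\lambda\ge\omega_2$ such that $\lambda$ or its reverse embeds in the chain.

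**Theorem B.** Given a scheme, one can compute $K$ with the following property. If the scheme interprets a $K$-shattering relation $(G,R)$ in a tame chain, then $G$ has a homogeneous subset of size $2^{\aleph_0}$.

A chain that embeds neither $\omega_2$ nor its reverse is trivially tame. By work of Jensen and Todorcevic [To87], $\square(\lambda)$ holds for every regular uncountable $\lambda$ that is not weakly compact in $L$. So all chains are tame if $L$ has no weakly compact cardinal.

**Corollary C.**

1. For every scheme there is a computable $K$ such that the scheme interprets, in tame chains, no $K$-random graph with fewer than $2^{\aleph_0}$ vertices.
2. No tame chain interprets a model, of any size, of the theory of the random tournament.
3. No tame chain interprets a model of WS or of Peano arithmetic.

**Theorem D.** Each of the following is equiconsistent over ZFC with the existence of a weakly compact cardinal:

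1. some chain interprets the countable random graph;
2. some chain interprets a random tournament;
3. some chain interprets a model of Peano arithmetic.

In the consistency direction the chain can be taken to be $\omega_2$.

The least size of a random graph interpretable in an infinite tame chain is therefore exactly $2^{\aleph_0}$. Corollary C moves the ZFC boundary of [GS89, LS99] from $\omega_1$ to $\omega_2$, and replaces the special model of [LS97, LS99] by any universe with no weakly compact cardinal in $L$.

The new half of Theorem D is the lower bound; the upper bound is essentially that of [GMS83]. By contrast, no large cardinal is needed to make the monadic theory of $\omega_2$ recursion-theoretically complicated [LS92].

## 2. Proof of Theorem A

Identify 4-tuples of subsets of $\omega$ with infinite words over $\{0,1\}^4$. Call $0000$ and $1111$ *blanks*, letters with exactly two 1's *separators*, and the remaining letters *tests*. A test $\tau$ has a unique coordinate $i$ that differs from its other three coordinates. A letter $\sigma$ *passes* $\tau$ if $\sigma_i=\tau_i$. Two facts are immediate.

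* Every test is passed by some blank.
* If $\sigma\ne\sigma'$, some test is passed by $\sigma$ and not by $\sigma'$.

Let $U$ consist of the words with infinitely many separators, and let $\sim$ be eventual equality. A *clause* of $X$ is an interval between two consecutive separators of $X$. A word $Y$ *passes* the clause if $Y(k)$ passes $X(k)$ at each position $k$ of the clause where $X(k)$ is a test. Write $X\to Y$ if $Y$ passes infinitely many clauses of $X$, and put
$$R(X,Y)\iff X\not\sim Y\ \text{ and }\ X\to Y\ \text{ and }\ Y\to X.$$
These relations are definable using first-order quantifiers only, and they are invariant under finite changes. So they interpret a graph, which has $2^{\aleph_0}$ vertices.

Let $\mathcal A,\mathcal B\subseteq U$ be countable sets representing disjoint sets of vertices. Enlarging them, we may assume both are nonempty. List them as $(A_n)_{n<\omega}$ and $(B_n)_{n<\omega}$, with each member listed infinitely often. Build a word $V$ by appending, at stage $n$, the following finite strings in order:

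1. blanks that make $V$ pass a clause of $A_n$ lying entirely beyond the part already built;
2. two blanks, the first differing from the corresponding letter of $A_n$ and the second from that of $B_n$;
3. for each $i\le n$ in turn, blanks up to a new position $k$ with $A_n(k)\ne B_i(k)$, and at $k$ a test passed by $A_n(k)$ and not by $B_i(k)$;
4. a separator.

Then $V\in U$, and by step 2 it is inequivalent to all the given words. Step 1 gives $A\to V$ for every $A\in\mathcal A$. The clause of $V$ completed at stage $n\ge1$ is passed by $A_n$ and by none of $B_0,\dots,B_n$. Hence $V\to A$ for all $A\in\mathcal A$, and $V\to B$ for no $B\in\mathcal B$. So $V$ is adjacent to all of $\mathcal A$ and none of $\mathcal B$.

Finally, every infinite chain has a subset ordered like $\omega$ or its reverse. Use that subset as a parameter. ∎

## 3. Types

Fix a scheme and put $\Sigma=\{0,1\}^d$. A *word* on a chain, possibly empty, is a map from the chain to $\Sigma$. We regard the parameters as a fixed additional labelling of the chain and its intervals, and do not display them.

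For a tuple $\bar X$ of words, $\mathrm{tp}_0(\bar X)$ records which joint labels occur and which ordered pairs of joint labels occur at points $x<y$. Put
$$\mathrm{tp}_{k+1}(\bar X)=\{\mathrm{tp}_k(\bar X,Y):Y\text{ a word}\}.$$
We call $\mathrm{tp}_k(\bar X)$ a *$k$-type*, or a type of *rank* $k$. We use the following standard facts [Sh75, §§1–2].

**(T1)** The number of types of a given rank and tuple length has a computable finite bound. A type determines the types of lower rank. It also determines the types of the tuples obtained by deleting, permuting or repeating entries. For a computable $n$, the formulas $U,E,R$ depend only on $n$-types.

**(T2)** The type of a well-ordered concatenation is determined by the sequence of types $s_\alpha$ of its pieces. We denote it by $\prod s_\alpha$, and also write $st$ and $s^\omega$. In positive rank, $\prod s_\alpha=\{\prod r_\alpha:r_\alpha\in s_\alpha\}$.

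**(T3)** (Additive Ramsey theorem.) If $\lambda$ is infinite and regular, then for every sequence $(s_\alpha)_{\alpha<\lambda}$ there is an unbounded $H\subseteq\lambda$ such that $\prod_{\alpha\le\xi<\beta}s_\xi$ is the same for all $\alpha<\beta$ in $H$.

The terms of a sequence of types always have a common rank and tuple length. Fix $n$ as in (T1), and a computable bound $T$ on the number of $n$-types of pairs.

**Lemma 3.1.** Let $S$ be a finite semigroup of types, and let $z$ be an idempotent in its minimal ideal. If $x_1,x_2,\ldots\in S$ and infinitely many $x_i$ lie in the minimal ideal, then $zx_1x_2\cdots=z^\omega$.

*Proof.* By Ramsey's theorem the product is $zxy^\omega$, with $x\in S$ and $y$ an idempotent of the minimal ideal. For such idempotents, $ySy$ and $zSz$ are finite groups with identities $y$ and $z$. Hence $y^\omega=(yzy)^\omega=(yz)^\omega$. The product therefore equals $gh^\omega$, where $g=zxyz$ and $h=zyz$ belong to $zSz$. Since $h^\omega=z^\omega=g^\omega$, we get $gh^\omega=g^\omega=z^\omega$. ∎

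## 4. Splitting a regular cardinal

In this section $\lambda$ is regular and uncountable. Call an ordinal *heavy* if it has uncountable cofinality, and *light* otherwise.

Following [LS97], a set $A\subseteq\lambda$ is a *semi-club* if each heavy $\alpha<\lambda$ has a club $J\subseteq\alpha$ such that $J\cup\{\alpha\}$ is contained in $A$ or disjoint from $A$. Semi-clubs are closed under complements and countable unions, and include all intervals $[0,\xi]$.

### 4.1. The use of square

Write $\mathrm{acc}(X)$ for the set of accumulation points of $X$ below $\sup X$. The principle $\square(\lambda)$ says that there are clubs $C_\alpha\subseteq\alpha$, for limit $\alpha<\lambda$, such that:

* $C_\beta=C_\alpha\cap\beta$ whenever $\beta\in\mathrm{acc}(C_\alpha)$;
* there is no *thread*, that is, no club $J\subseteq\lambda$ with $C_\beta=J\cap\beta$ for all $\beta\in\mathrm{acc}(J)$.

Cofinal sets of order type $\omega$ witness $\square(\omega_1)$ in ZFC.

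**Lemma 4.1.** If $\square(\lambda)$ holds, every countably complete ultrafilter on the algebra of semi-clubs has a bounded member.

*Proof.* We use Todorcevic's walks and his unboundedness argument [To87]. Put $C_{\alpha+1}=\{\alpha\}$. Define $\rho(\xi,\xi)=0$, and
$$\rho(\xi,\alpha)=1+\rho(\xi,\min(C_\alpha\setminus\xi))\qquad(\xi<\alpha).$$
If $\xi<\beta\in\mathrm{acc}(C_\alpha)$, then $\rho(\xi,\beta)=\rho(\xi,\alpha)$. So each set $A_{\xi,k}=\{\alpha>\xi:\rho(\xi,\alpha)=k\}$ is a semi-club. We also have:

> (1) If $\delta<\alpha$ and $\delta$ is a limit, there is $i\ge0$ with $\rho(\xi,\alpha)=\rho(\xi,\delta)+i$ for all sufficiently large $\xi<\delta$. If $i=0$, then $\delta\in\mathrm{acc}(C_\alpha)$.

This is clear when $\delta\in\mathrm{acc}(C_\alpha)$. Otherwise $\rho(\xi,\alpha)=1+\rho(\xi,\min(C_\alpha\setminus\delta))$ for large $\xi<\delta$, and induction on $\alpha$ applies.

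Suppose $\mathcal U$ is a countably complete ultrafilter with no bounded member. For each $\xi$, some $A_{\xi,k}$ is in $\mathcal U$. The same $k$ works for all $\xi$ in some unbounded set $X$. For any countably many $\xi\in X$ there are arbitrarily large $\alpha$ with $\rho(\xi,\alpha)=k$ for all of them. By (1), every $\delta\in\mathrm{acc}(X)$ of cofinality $\omega$ satisfies
$$\rho(\xi,\delta)\le k\quad\text{for all sufficiently large }\xi\in X\cap\delta.\tag{2}$$

Now take the least $k$ for which there are an unbounded $X$ and a stationary $S\subseteq\mathrm{acc}(X)$ such that (2) holds for all $\delta\in S$. Clearly $k\ge1$. By Fodor's lemma we may shrink $S$ and delete an initial part of $X$ so that $\rho(\xi,\alpha)\le k$ for all $\alpha\in S$ and $\xi\in X\cap\alpha$.

By minimality of $k$, there is a club $J\subseteq\mathrm{acc}(X)$ such that each $\delta\in J$ has $\rho(\xi,\delta)\ge k$ for cofinally many $\xi\in X\cap\delta$. For $\delta\in J$ and $\alpha\in S$ above $\delta$, statement (1) now gives $C_\delta=C_\alpha\cap\delta$. So $\bigcup_{\delta\in J}C_\delta$ is a thread, a contradiction. ∎

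### 4.2. A finite invariant

This subsection develops a local version of an invariant of Shelah [Sh75, §4].

Let $\delta$ be heavy. A club of $\delta$ is *good* if it contains $0$ and each of its heavy points is an accumulation point of it. Every club, with $0$ added, contains a good club: take the closure of its set of light points.

A sequence $s=(s_\alpha)_{\alpha<\delta}$ of types is *coherent* on a good club $J$ if
$$\prod_{\xi\in J\cap[\alpha,\beta)}s_\xi=s_\alpha\qquad\text{for all }\alpha<\beta\text{ in }J\text{ with }\beta\text{ light}.$$
In that case put $\mathrm{val}(s)=\prod_{\xi\in J}s_\xi$. If $s$ is coherent on no good club, put $\mathrm{val}(s)=\bot$. Grouping factors shows that passing to a good subclub preserves both coherence and the product. So $\mathrm{val}(s)$ is well defined, and depends only on $s_0$ and the restriction of $s$ to any club.

Let $s$ have length $\lambda$. For heavy $\alpha<\lambda$ and a type $v$, let $F^s_\alpha(v)$ be the value of the sequence obtained from $s{\restriction}\alpha$ by replacing $s_0$ with $v$. For light $\alpha$ put $F^s_\alpha=*$. There are finitely many possible pairs $(s_\alpha,F^s_\alpha)$. For a semi-club $A$, let $\ell(s,A)$ be the set of those pairs that occur for stationarily many $\alpha\in A$.

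**Lemma 4.2.** If $s_0=t_0$, $\ell(s,\lambda)=\ell(t,\lambda)$ and $\mathrm{val}(s)\ne\bot$, then $\mathrm{val}(t)\ne\bot$.

*Proof.* Let $s$ be coherent on $J$, and write $\ell=\ell(s,\lambda)$. Let $v$ be $s_0$ or the first coordinate of a member of $\ell$. We claim:

(a) if $(w,*)\in\ell$, then $vw=v$ and $vw^\omega=v$;

(b) if $(w,F)\in\ell$ and $F\ne*$, then $F(v)\ne\bot$ and $F(v)w=v$.

Choose $\alpha\in J$ with $s_\alpha=v$. For (a), choose light points $\beta_0<\beta_1<\cdots$ of $J$ above $\alpha$ with $s_{\beta_i}=w$. Apply coherence to $[\alpha,\beta_1)$ and to $[\alpha,\sup_i\beta_i)$. For (b), choose $\gamma\in J$ above $\alpha$ with $(s_\gamma,F^s_\gamma)=(w,F)$. Then $F(v)=\prod_{\xi\in J\cap[\alpha,\gamma)}s_\xi$. Apply coherence from $\alpha$ to the point of $J$ following $\gamma$.

Choose a good club $J'$ with $(t_\alpha,F^t_\alpha)\in\ell$ for all its nonzero points. We verify the coherence equation for $t$ on $J'$ by induction on $\beta$. Put $v=t_\alpha$.

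Suppose $\beta$ is the successor of $\gamma$ in $J'$. The case $\gamma=\alpha$ is trivial. If $\gamma>\alpha$ is light, use the induction hypothesis and (a). If $\gamma>\alpha$ is heavy, the induction hypothesis shows that the product over $J'\cap[\alpha,\gamma)$ is $F^t_\gamma(v)$, and (b) applies.

If $\beta$ is an accumulation point of $J'$, it has cofinality $\omega$. Choose a cofinal $\omega$-sequence of light points of $J'\cap(\alpha,\beta)$ on which $t$ has a constant value $w$. The product is $vw^\omega=v$. ∎

Say that $r$ *refines* $s$ if $r_\alpha\in s_\alpha$ for all $\alpha$. Define $\mu(s,A)=\ell(s,A)$ in rank $0$. In positive rank define
$$\mu(s,A)=\bigl(\ell(s,A),\ \{\mu(r,A):r\text{ refines }s\}\bigr).$$
The number of possible values has a computable bound depending only on the rank and tuple length.

For $\alpha\in A$, the object $F^s_\alpha$ depends only on $s{\restriction}(A\setminus\{0\})$, because $A$ is a semi-club. By induction on the rank,
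$$\mu(s,A)\text{ depends only on }A\text{ and }s{\restriction}(A\setminus\{0\}).\tag{3}$$

**Lemma 4.3.** If $s_0=t_0$ and $\mu(s,\lambda)=\mu(t,\lambda)$, then $\mathrm{val}(s)=\mathrm{val}(t)$.

*Proof.* By Lemma 4.2 we may assume that neither value is $\bot$. We use induction on the rank. In rank $0$ we have $\mathrm{val}(s)=s_0$, since every label or pair of labels already occurs in a bounded part of the concatenation.

In positive rank we claim that
$$\mathrm{val}(s)=\{\mathrm{val}(r):r\text{ refines }s,\ \mathrm{val}(r)\ne\bot\}.\tag{4}$$
For $\supseteq$, use (T2) on a common good club.

For $\subseteq$, let $s$ be coherent on $J$, and consider $\prod_{\xi\in J}q_\xi$ with $q_\xi\in s_\xi$. Apply (T3) to $(q_\xi)_{\xi\in J}$, obtaining $H\subseteq J$ with constant product $e$. The club $J'=\{0\}\cup\mathrm{acc}(H)$ is good. Let $\alpha<\beta$ be in $J'$ with $\beta$ light, and let $h$ be the least point of $H$ above $\alpha$. Then
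$$\prod_{\xi\in J\cap[\alpha,\beta)}q_\xi=\Bigl(\prod_{\xi\in J\cap[\alpha,h)}q_\xi\Bigr)e^\omega .$$
This type does not depend on $\beta$; call it $r_\alpha$. It belongs to $s_\alpha$ by coherence of $s$. Extend $r$ arbitrarily to a refinement of $s$. It is coherent on $J'$, with value $\prod_{\xi\in J}q_\xi$. This proves (4).

Given a refinement $r$ of $s$, choose a refinement $r'$ of $t$ with $\mu(r',\lambda)=\mu(r,\lambda)$. By (3) we may reset $r'_0=r_0$. Then $\mathrm{val}(r')=\mathrm{val}(r)$ by induction. The lemma follows from (4) and symmetry. ∎

### 4.3. The splitting property

**Proposition 4.4.** Assume $\square(\lambda)$, and let $\mathcal S$ be a finite set of $\lambda$-sequences of $n$-types of pairs. There is a partition of $\lambda\setminus\{0\}$ into semi-clubs $A_1,A_2,\dots$ with the following property. If a sequence $t$ agrees on each $A_j$ with some $s^j\in\mathcal S$, then $\mathrm{val}(t)$ is determined by $t_0$ and the *set* $\{\mu(s^j,\lambda):j\ge1\}$.

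*Proof.* Define sums of countable families of formal $\mu$-values by recursion on the rank. In rank $0$ take unions. In positive rank a formal value is a pair $(\ell,M)$, with $M$ a nonempty set of formal values of the previous rank, and we put
$$\bigoplus_j(\ell_j,M_j)=\Bigl(\bigcup_j\ell_j,\ \Bigl\{\bigoplus_j m_j:m_j\in M_j\Bigr\}\Bigr).$$
This operation is commutative and associative. Its neutral element $0$ is the value of $\mu(s,A)$ for bounded $A$. For countably many disjoint semi-clubs,
$$\mu\Bigl(s,\bigcup_jA_j\Bigr)=\bigoplus_j\mu(s,A_j).\tag{5}$$
For $\ell$, this is countable completeness of the club filter. For the second coordinate it follows by induction, since by (3) refinements can be chosen independently on the sets $A_j$.

In each rank there is a finite threshold $q$ such that a sum depends only on the multiplicities of its terms, counted up to $q$. In rank $0$ take $q=1$. If $q$ works in the previous rank, which has $p$ formal values, then $pq$ works in the present rank. Indeed, among at least $pq$ choices from a set $M$, some value is chosen at least $q$ times. Truncate all multiplicities to at most $q$ and then pad with that value. This gives any desired number $\ge pq$ of choices without changing the sum.

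Two consequences follow. First, every countable sum equals a finite subsum. Second, the relation $x\le y\iff\exists u\,(y=x\oplus u)$ is a partial order: if $y=x\oplus u$ and $x=y\oplus v$, then
$$x=x\oplus qu\oplus qv=x\oplus(q+1)u\oplus qv=y.$$
Put $\tau(A)=(\mu(s,A))_{s\in\mathcal S}$, with sums and order taken coordinatewise. By (5), $\tau$ is monotone.

Call a semi-club $A$ *divisible* if it is the disjoint union of two semi-clubs, each of value $\tau(A)$. A finite disjoint union of divisible sets is divisible. By monotonicity, so is any semi-club that has a divisible subset of the same value.

We claim that every semi-club is divisible. Otherwise choose a counterexample $A$ with $\tau(A)$ minimal. Then $\tau(A)\ne0$. Let $\mathcal I$ consist of the semi-clubs $B\subseteq A$ with $\tau(B)<\tau(A)$.

The family $\mathcal I$ is downward closed and contains the bounded semi-clubs inside $A$. Its members are divisible, so the two remarks above show that it is closed under finite unions. It is closed under countable unions because countable sums equal finite subsums. Since $A$ is not divisible, $\mathcal I$ contains $B$ or $A\setminus B$ for each semi-club $B\subseteq A$. Thus $\{B:A\setminus B\in\mathcal I\}$ is an ultrafilter contradicting Lemma 4.1.

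Now split $\lambda\setminus\{0\}$ repeatedly, keeping one half at each step and splitting the other. Add whatever remains at the end to the first piece. This gives $A_1,A_2,\dots$ with $\tau(A_j)=\tau(\lambda)$.

By (3) and (5), $\mu(t,\lambda)=\bigoplus_j\mu(s^j,\lambda)$. By (5), each $\mu(s,\lambda)$ with $s\in\mathcal S$ is the sum of $\omega$ copies of itself, so multiplicities do not matter. Apply Lemma 4.3. ∎

## 5. A continuity theorem

An *$n$-structure* on a chain is a triple $U,\sim,R$ as in an interpretation, where the three relations depend only on $n$-types. Let $G$ be its quotient. Following [GS89], the *bouquet size* $b(I)$ of an interval $I$ is the supremum of the sizes of families of pairwise inequivalent representatives that agree outside $I$.

**Proposition 5.1.** There is a constant $c$, computable from the scheme, with the following property. Consider an $n$-structure on a chain $D$ whose cofinality $\lambda$ is countable or satisfies $\square(\lambda)$. Suppose $1\le m<\omega$ and $b(I)\le m$ for every proper initial segment $I$. Then either $|G|\le cm$, or $G$ has a homogeneous subset of size $2^{\aleph_0}$.

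Related shuffling arguments for $\omega$-words appear in [KRB08, Ku10].

*Proof.* We take $c\ge|\Sigma|$, which handles the cases where $D$ is empty or has a last point. So let $\lambda$ be infinite, and suppose we have $cm+1$ pairwise inequivalent representatives. Put $N=n+T+2$.

**Step 1: two similar inequivalent words.** By (T3) there is an increasing cofinal $\lambda$-sequence of cuts of $D$ such that each of the given words has a constant $N$-type on the intervals between two of these cuts. Call such intervals *regular*.

Put $\Lambda=1$ if $\lambda=\omega$, and $\Lambda=\lambda$ otherwise. For $\alpha<\Lambda$ and $i<\omega$, let $I_{\alpha,i+1}$ be the interval between the cuts numbered $\omega\alpha+i$ and $\omega\alpha+i+1$. Let the *head* $I_{\alpha,0}$ be the possibly empty interval before cut $\omega\alpha$ and after all earlier cuts. The *blocks* $B_\alpha=\bigcup_{i<\omega}I_{\alpha,i}$ partition $D$. We shall repeatedly use this observation:

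> (6) If $\beta$ is light, the interval from any earlier cut to the beginning of $B_\beta$ is a concatenation of $\omega$ regular intervals.

The *colour* of a word $X$ consists of:

* its $N$-type on regular intervals;
* its $n$-type on $I_{0,0}$;
* if $\lambda>\omega$, for each $n$-type $y$ of pairs, the value $\mu(s,\lambda)$ of the sequence $s_\alpha=\mathrm{tp}_n((X,X){\restriction}I_{\alpha,0})\,y$.

Choose $c$ to bound the number of colours. Then $m+1$ of our words, say $X_0,\dots,X_m$, have the same colour.

Put $I=I_{0,0}\cup I_{0,1}$. Let $X_p'$ equal $X_0$ on $I$ and $X_p$ elsewhere. It is a representative of the same colour. If $X'_p\sim X_0$, then by (T2) $X_p$ is equivalent to the word that equals $X_p$ on $I$ and $X_0$ elsewhere. This cannot hold for every $p$, since $b(I)\le m$. So there are representatives $X\not\sim Y$ of the same colour that agree on $I$.

Let $V$ equal $X$ on all $I_{\alpha,i}$ with $i$ odd, and $Y$ elsewhere. It is a representative with the same colour as $Y$. If $X\not\sim V$, replace $Y$ by $V$. Otherwise $V\not\sim Y$. In that case replace $X$ by $V$ and delete the cuts numbered $\omega\alpha$, so that each $I_{\alpha,1}$ joins its head. The two words then have equal types on every new head, so they still have equal colours. In both cases we obtain:

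> (7) $X\not\sim Y$ are representatives of the same colour. They agree on $I_{0,0}$ and on every $I_{\alpha,i}$ with $i$ odd.

Write $X^0=X$, $X^1=Y$ and $h^{ab}_\alpha=\mathrm{tp}_n((X^a,X^b){\restriction}I_{\alpha,0})$. The type $h=h_0^{ab}$ does not depend on $a,b$.

Put $A_0=\{0\}$. If $\lambda>\omega$, choose $A_1,A_2,\dots$ by Proposition 4.4 for the finitely many sequences $(h^{ab}_\alpha y)_{\alpha<\lambda}$, where $y$ ranges over $n$-types of pairs. If $\lambda=\omega$, put $A_j=\emptyset$ for $j\ge1$.

**Step 2: a semigroup.** For $k\le N$, let $e_k$ be the common $k$-type of $X$ and $Y$ on regular intervals. It is idempotent. For $n\le k\le n+T$, put
$$S_k=\{\mathrm{tp}_n(P,Q):P,Q\text{ are words of $k$-type }e_k\text{ on a given regular interval}\}.$$
This set is determined by $e_N$, so it does not depend on the interval. Concatenating adjacent regular intervals shows that it is a semigroup. The sets $S_k$ are nonempty and decreasing, and have at most $T$ elements. Fix $k$ with $S_k=S_{k+1}$, and call this semigroup $S$.

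Let $\varepsilon\in S$ be the $n$-type of $(X,X)$ on regular intervals. Take $x$ in the minimal ideal of $S$, and let $z_+$ be the idempotent power of $\varepsilon x\varepsilon$. Let $z_-$ be obtained from $z_+$ by swapping the two coordinates. Both are idempotents of the minimal ideal, and $\varepsilon z_\pm=z_\pm\varepsilon=z_\pm$.

Since $z_+\in S_{k+1}$, it is realized by a pair whose two entries have $(k+1)$-type $e_{k+1}$. This is also the $(k+1)$-type of $X$ on each $I_{\alpha,i}$ with $i\ge1$. By the definition of types, on each such interval there is therefore a word $Q_{\alpha,i}$ with
$$\mathrm{tp}_k(Q_{\alpha,i})=e_k,\qquad \mathrm{tp}_n(X{\restriction}I_{\alpha,i},\,Q_{\alpha,i})=z_+.$$

Call a word on $D$ *legal* if it has $k$-type $e_k$ on every regular interval. The $n$-type of a pair of legal words on a regular interval belongs to $S$.

**Step 3: configurations.** A *configuration* is a sequence $x=(a_j,u_j)_{j<\omega}$, where $a_j\in\{0,1\}$ and $u_j=(u_j(i))_{i\ge1}$ is a binary sequence. Define a word $Z_x$ as follows. For $\alpha\in A_j$, it equals $X^{a_j}$ on $I_{\alpha,0}$. For $i\ge1$, on $I_{\alpha,i}$ it equals $X$ if $u_j(i)=0$, and $Q_{\alpha,i}$ if $u_j(i)=1$.

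*Claim 1. Each $Z_x$ is a legal representative.*

We prove legality by induction on the right endpoint of a regular interval. The only nontrivial case is an interval ending with a head $I_{\beta,0}$. Let $\beta\in A_j$. We compare $Z_x$ with the legal word $X^{a_j}$, which agrees with it on that head.

If $\beta$ is light, both words have type $e_k^\omega$ on the rest of the interval, by (6) and induction. If $\beta$ is heavy, choose a club of $\beta$ inside $A_j$, beyond the start of the interval, whose non-accumulation points are light. It divides the rest of the interval into pieces. On the first piece both words have type $e_k^\omega$. Every other piece consists of a head on which they agree, followed by an interval on which both have type $e_k^\omega$. Now (T2) proves legality.

On a block $B_\alpha$ with $\alpha\in A_j$, the pair $(Z_x,Z_x)$ has type $h_\alpha^{a_ja_j}\varepsilon^\omega$. If $\lambda>\omega$, this sequence is coherent on $\lambda$, by (6) and legality. Since $X$ and $Y$ have the same colour, Proposition 4.4 gives $\mathrm{tp}_n(Z_x,Z_x)=\mathrm{tp}_n(X,X)$. If $\lambda=\omega$, both types are $h\varepsilon^\omega$. So $Z_x\in U$, and Claim 1 is proved.

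Say that a pair of legal words has *profile* $(a_j,b_j,\sigma_j)_{j<\omega}$, with $\sigma_j\in\{+,-\}$, if the following hold for every $j$ and every $\alpha\in A_j$:

* the pair equals $(X^{a_j},X^{b_j})$ on $I_{\alpha,0}$;
* its sequence of types on $I_{\alpha,1},I_{\alpha,2},\dots$ begins with finitely many copies of $\varepsilon$, possibly none, followed by $z_{\sigma_j}$;
* infinitely many terms of that sequence are $z_+$ or $z_-$.

The triples $a_jb_j\sigma_j$ with $j\ge1$ are the *patterns* of the profile.

*Claim 2. The $n$-type of such a pair is determined by $\sigma_0$ and the set of patterns. In that set, $00\sigma$ and $11\sigma$ may be identified.*

By Lemma 3.1, the type on $B_\alpha$, for $\alpha\in A_j$, is $t_\alpha=h_\alpha^{a_jb_j}z_{\sigma_j}^\omega$. This settles the case $\lambda=\omega$.

Let $\lambda>\omega$, and let $\beta>\alpha$ be light. Consider the interval running from the end of the initial string $\varepsilon,\dots,\varepsilon,z_{\sigma_j}$ in $B_\alpha$ to the beginning of $B_\beta$. By (6) it can be divided into $\omega$ regular intervals, each containing some $I_{\gamma,i}$ of type $z_\pm$. Their types lie in the minimal ideal. Lemma 3.1 therefore gives $\prod_{\alpha\le\xi<\beta}t_\xi=t_\alpha$.

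So $t$ is coherent on $\lambda$, and the type of the pair is $\mathrm{val}(t)$. Claim 2 follows from Proposition 4.4 and the equality of the colours of $X$ and $Y$.

*Claim 3. Changing the bit $u_0(1)$ does not change the class of $Z_x$.*

For $0\le p\le m$, obtain $x^p$ from $x$ by setting the first $m$ bits of $u_0$ to $0^p1^{m-p}$. The corresponding $m+1$ representatives agree outside a proper initial segment. So $Z_{x^q}\sim Z_{x^p}$ for some $p<q$.

Let $w$ be the type of $(Z_x,Z_x)$ after $I_{0,m}$. This equivalent pair has type
$$h\,\varepsilon^pz_+^{q-p}\varepsilon^{m-q}\,w=hz_+w.$$
The two versions of $Z_x$ with $u_0(1)=0$ and $u_0(1)=1$ form a pair of type $hz_+\varepsilon^{m-1}w=hz_+w$. So they are equivalent too, which proves Claim 3.

**Step 4: the homogeneous set.** Let $x=(a_j,u_j)$ and $y=(b_j,v_j)$, and suppose that $u_j$ and $v_j$ differ infinitely often for every $j$. Then $(Z_x,Z_y)$ has profile $(a_j,b_j,\sigma_j)$, where $\sigma_j=+$ exactly when $u_j$ precedes $v_j$ lexicographically. Call $(x,y)$ *full* if, in addition, all eight patterns occur.

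By Claim 3 we can make $\sigma_0=+$ in a full pair without changing either class. By Claim 2, therefore, each of $\sim$ and $R$ has a single truth value on all full pairs.

We show that full pairs are inequivalent. Suppose instead that they are equivalent. Call a configuration *simple* if $(a_j)$ takes both values infinitely often, and either all $u_j$ are $1010\ldots$ or all are $0101\ldots$.

For simple $x,y$ there is a configuration $w$ such that $(x,w)$ and $(y,w)$ are both full. To construct it, let each binary sequence of $w$ be constant, leaving four possibilities for each term of $w$. There are four infinite sets of indices to consider, namely those on which the $a$-sequence of $x$, or of $y$, is $0$, or is $1$. Make all four possibilities occur at nonzero indices in each of them. By transitivity, all simple configurations give equivalent words.

Fix a simple $y=(b_j,1010\ldots)_j$. By (7), both $(X,Z_y)$ and $(Y,Z_y)$ have profiles with all signs $+$. Their pattern sets are
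$$\{00+,\ 01+\}\qquad\text{and}\qquad\{10+,\ 11+\}.$$
Let $x=(a_j,0101\ldots)_j$, where $(a_j)$ is obtained from $(b_j)$ by changing one $1$ to $0$ at a nonzero index. Then $x$ is simple, and $(Z_x,Z_y)$ has all signs $+$ and pattern set $\{00+,01+,11+\}$. By Claim 2 it has the same type as $(X,Z_y)$. Hence $X\sim Z_y$. Changing one $0$ to $1$ instead gives $Y\sim Z_y$. This contradicts (7).

It remains to find $2^{\aleph_0}$ configurations any two of which form a full pair. Take an independent family of subsets of $\omega$, indexed as $F_r,F'_r$ for $r<2^{\aleph_0}$. In the $r$-th configuration put
$$a_j=1\iff j\in F_r,\qquad u_j(1)=1\iff j\in F'_r,\qquad u_j(i)=1\iff i\in F_r\quad(i\ge2).$$
Independence makes every pair of distinct configurations full. Their words represent a homogeneous set of size $2^{\aleph_0}$. ∎

## 6. Proofs of Theorem B and Corollary C

Fix an $n$-structure on $C$. For a cut $C=C^-+C^+$, write $lr$ for the word with parts $l$ and $r$. Choose $p\ge2$ with $2^p\ge pT^2$. The next lemma is a counting argument in the spirit of [GS89], [LS99, §3] and [De04].

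**Lemma 6.1.** If $R$ is $p^2$-shattering, then at every cut $b(C^-)<2p$ or $b(C^+)<2p$.

*Proof.* Otherwise there are $2p$ pairwise inequivalent representatives of the forms $x_iy$ and $xy_i$, for $i<p$. For each $P\subseteq p$, choose a representative $l_Pr_P$ that is $R$-related to each of $x_iy$ and $xy_i$ exactly when $i\in P$.

There is a family $\mathcal P$ of $p$ sets on which both $\mathrm{tp}_n(l_P,x)$ and $\mathrm{tp}_n(r_P,y)$ are constant. For $P,Q\in\mathcal P$, (T2) gives
$$\mathrm{tp}_n(l_Pr_Q,\,x_iy)=\mathrm{tp}_n(l_Pr_P,\,x_iy),\qquad \mathrm{tp}_n(l_Pr_Q,\,xy_i)=\mathrm{tp}_n(l_Qr_Q,\,xy_i).$$
So the $p^2$ words $l_Pr_Q$ are pairwise inequivalent representatives.

The set of these words to which a representative $lr$ is related is determined by the $2p$ types $\mathrm{tp}_n(l,l_P)$ and $\mathrm{tp}_n(r,r_Q)$. Shattering gives $2^{p^2}\le T^{2p}$, contradicting $2^p>T^2$. ∎

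**Lemma 6.2.** At every cut, $|G|\le T^2\,b(C^-)\,b(C^+)$.

*Proof.* Divide the representatives into at most $T^2$ groups according to the $n$-types of their two parts. Fix $l_0r_0$ in one group, and let $lr,l'r'$ belong to that group. All mixed words are representatives by (T2). If $lr_0\sim l'r_0$ and $l_0r\sim l_0r'$, then (T1) and (T2) give $lr\sim l'r\sim l'r'$. So the group meets at most $b(C^-)b(C^+)$ classes. ∎

**Proof of Theorem B.** Put $m=2p$ and $K=(Tcm)^2$, so that $K\ge p^2$. Let $C$ be tame and $(G,R)$ be $K$-shattering. Then $|G|>K$, since a set cannot be shattered by its own elements. Suppose there is no homogeneous set of size $2^{\aleph_0}$.

Let $C^-$ be the union of the initial segments with bouquet size less than $m$, and let $C^+$ be its complement. Every proper initial segment of $C^-$ has bouquet size less than $m$. By Lemma 6.1, so does every proper final segment of $C^+$.

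Fixing any word on $C^+$ gives an $n$-structure on $C^-$ whose quotient embeds in $(G,R)$. By tameness and $\square(\omega_1)$, Proposition 5.1 applies to it. Hence $b(C^-)\le cm$. Reversing the order gives $b(C^+)\le cm$. Lemma 6.2 now gives $|G|\le K$, a contradiction. ∎

**Proof of Corollary C.** A $(K+1)$-random graph is $K$-shattering, which gives (1). A random tournament is $K$-shattering for every $K$ and has no homogeneous pair, which gives (2).

For (3), a model of WS is infinite and codes each of its finite subsets. Use one parameter to code a finite set of vertices, and another to code a set of unordered pairs of them. In this way fixed formulas define every finite graph. If a tame chain interpreted the model, one scheme would therefore interpret every finite graph in that chain. Finite $K$-random graphs exist for every $K$, contradicting (1). ∎

## 7. Proof of Theorem D

If any of the three statements holds, some chain is not tame, by Corollary C. Then $\square(\lambda)$ fails for some regular uncountable $\lambda$, and $\lambda$ is weakly compact in $L$.

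For the converse we give a short version of the idea of [GMS83], coding by stationary reflection, in the form needed here. Consider the following statement.

> $(*)$ There are disjoint stationary sets $A_i\subseteq\omega_2$, for $i<\omega$, with this property. For all $i,j$, possibly equal, and all stationary $X\subseteq A_i$ and $Y\subseteq A_j$, there is $\alpha$ of cofinality $\omega_1$ such that $X\cap\alpha$ and $Y\cap\alpha$ are stationary in $\alpha$, and $A_i\cup A_j$ contains a club of $\alpha$.

**Lemma 7.1.** Under $(*)$, the chain $\omega_2$ interprets every countable graph.

*Proof.* Let the vertex set be $V\subseteq\omega$. We use three parameters:

* $W=\bigcup_{i\in V}A_i$;
* the set $B_0$ of ordinals $\alpha$ of cofinality $\omega_1$ such that some $A_i$ contains a club of $\alpha$;
* the set $B_1$ of ordinals $\alpha$ of cofinality $\omega_1$ such that $A_i\cup A_j$ contains a club of $\alpha$ for some edge $\{i,j\}$.

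Let $\varphi(X,Y,B)$ be the monadic formula saying that $X,Y$ are stationary, and that for all stationary $X'\subseteq X$ and $Y'\subseteq Y$ there is $\alpha\in B$ in which both $X'\cap\alpha$ and $Y'\cap\alpha$ are stationary.

By $(*)$, a set $X\subseteq W$ satisfies $\varphi(X,X,B_0)$ exactly when it has stationary intersection with precisely one $A_i$. Let such a set represent $i$. If $X,Y$ represent $i,j$, then $\varphi(X,Y,B_0)$ holds exactly when $i=j$. For $i\ne j$, the formula $\varphi(X,Y,B_1)$ holds exactly when $\{i,j\}$ is an edge. ∎

Every countable structure in a finite signature is first-order interpretable in a countable graph. So $(*)$ implies all three statements of Theorem D, and the next lemma completes the proof.

**Lemma 7.2.** If $\kappa$ is weakly compact, then $(*)$ holds in a forcing extension.

*Proof.* We follow Baumgartner's method [Ba76]. For the embedding characterization of weak compactness, lifting of embeddings, and absorption by the Lévy collapse, see [Cu10].

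Let $g$ be generic for $\mathrm{Col}(\omega_1,{<}\kappa)$. Let $f:\kappa\to\omega$ be generic over $V[g]$ for the poset $\mathbb P$ of functions from ordinals below $\kappa$ into $\omega$. In $V[g][f]$ we have $\kappa=\omega_2$. By genericity, each set
$$A_i=\{\alpha:\mathrm{cf}\,\alpha=\omega,\ f(\alpha)=i\}$$
is stationary. Let $X\subseteq A_i$ and $Y\subseteq A_j$ be stationary.

In $V$, take an elementary embedding $\pi:M\to N$ with critical point $\kappa$. Here $M,N$ are transitive models of ZFC without power set, of size $\kappa$ and closed under sequences of length less than $\kappa$. We require that $M$ contain $V_\kappa$ and names for $X,Y$ that are subsets of $V_\kappa$. These names also belong to $N$.

In $N[g][f]$, let $\mathbb Q$ consist of the countable closed subsets of $A_i\cup A_j$, ordered by end extension. If a countable elementary submodel has its supremum in $\kappa$ lying in $X$ or $Y$, a generic sequence over it can be closed off by adding that supremum. So $\mathbb Q$ adds no countable sequences and preserves the stationarity of $X$ and $Y$. It adds a club $J\subseteq A_i\cup A_j$ of order type $\omega_1$.

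In $N[g]$, the pairs $(p,q)$ with $q$ decided and $\mathrm{dom}\,p=\max q+1$ form a dense subset of $\mathbb P*\mathbb Q$ of size $\kappa$. It is countably closed: at the supremum of a strictly descending sequence, give $p$ the value $i$ and add that point to $q$.

The collapse $\mathrm{Col}(\omega_1,[\kappa,\pi(\kappa)))$ absorbs any countably closed forcing of size $\kappa$, with countably closed quotient. So in a further extension there is $g'\supseteq g$, generic over $N$ for $\mathrm{Col}(\omega_1,{<}\pi(\kappa))$, such that $N[g']$ is a countably closed forcing extension of $N[g][f][J]$. Lift $\pi$ to $M[g]\to N[g']$. Now $f$ is a condition in $\pi(\mathbb P)$. Choose a generic $f'\supseteq f$ and lift again:
$$\pi:M[g][f]\to N[g'][f'].$$

In the target model $\kappa$ has cofinality $\omega_1$, and $J\subseteq\pi(A_i\cup A_j)$ is a club in $\kappa$. The sets $\pi(X)\cap\kappa=X$ and $\pi(Y)\cap\kappa=Y$ are still stationary, because countably closed forcing preserves stationary subsets of an ordinal of cofinality $\omega_1$.

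By elementarity, $M[g][f]$ has an ordinal $\alpha<\kappa$ as required in $(*)$. This model contains all bounded subsets of $\kappa$ in $V[g][f]$, so $\alpha$ works there too. ∎
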